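\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assC}{Assumption C}
\newtheorem*{assD}{Assumption D}
\newtheorem*{assH}{Assumption H}
\newtheorem*{assM}{Assumption M}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Talagrand inequalities for SDEs with jumps]{Talagrand inequalities for non-globally dissipative SDEs with jumps via Hardy inequalities and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

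\begin{abstract}
The general transportation inequalities known for SDEs with jumps concern the $L^1$-Wasserstein distance and deteriorate with the dimension. We prove inequalities of Talagrand type, whose cost is quadratic near zero and which therefore give dimension-free concentration, and we determine when they hold. For non-degenerate additive L\'evy noise and a drift that is dissipative only at infinity, they hold uniformly in time if and only if the L\'evy measure satisfies a Hardy inequality. Sufficiency extends to multiplicative noise under a coupling condition. Under global dissipativity the constants are explicit and independent of the dimension, and the inequalities hold on the path space too. For bounded jumps with a monotone radial density we obtain a logarithmic Sobolev inequality and the optimal cost $r\log(1+r)$. Finally, by differentiating in the jump times, we obtain Talagrand inequalities for invariant measures of equations with arbitrary bounded additive jumps.
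\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ solve the equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t
\end{equation}
in $\R^d$, where $L_t=Q^{1/2}W_t+\int_0^t\int z\,\widetilde N(dr,dz)$ is a centred, square integrable L\'evy process in $\R^m$ with L\'evy measure $\nu$. Either part of the noise may vanish. Writing $\|\cdot\|$ for the operator norm, we put
\[
\Sigma:=Q+\int zz^T\nu(dz),\qquad s:=\|\Sigma\|^{1/2}.
\]
Throughout the paper $b$ is continuous, $\sigma:\R^d\to\R^{d\times m}$ is Lipschitz, and there are constants $\sigma_\infty,\Lambda\ge0$ and $K\in\R$ such that, for all $x,y$,
\begin{gather}
\|\sigma(x)\|\le\sigma_\infty,\qquad \|(\sigma(x)-\sigma(y))\Sigma^{1/2}\|_{HS}\le\Lambda|x-y|,\label{sig}\\
\langle b(x)-b(y),x-y\rangle+\tfrac12\|(\sigma(x)-\sigma(y))\Sigma^{1/2}\|_{HS}^2\le-K|x-y|^2.\label{osl}
\end{gather}
Then \eqref{SDE} is strongly well posed \cite{GK}. We write $(p_t)_{t\ge0}$ for its semigroup and $\mathbb P_{x,[0,T]}$ for the law of the path started at $x$. We call the noise \emph{additive} if $m=d$ and $\sigma=I$.

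The equation is \emph{globally dissipative} if $K>0$. In that case $\delta_xp_t$ converges weakly to the unique invariant measure $\mu_0$. Drifts with several wells violate this condition, but often satisfy the following one.

\begin{assD}(Dissipativity at infinity) There are $K_0\ge0$ and $K_1>0$ such that
\[
\langle b(x)-b(y),x-y\rangle\le K_0|x-y|-K_1|x-y|^2\qquad\text{for all }x,y.
\]
\end{assD}

Given a cost function $c\ge0$, we write $\mu\in T(c)$ if
\[
\mathcal T_c(\eta,\mu):=\inf_\pi\int c(x-y)\,\pi(dx\,dy)\le H(\eta|\mu)
\]
for all probability measures $\eta$. Here $\pi$ runs over the couplings of $\eta$ and $\mu$, and $H$ is the relative entropy. A quadratic cost gives Talagrand's inequality $T_2$. Talagrand's inequality for the exponential law has the quadratic-linear cost
\[
\theta_C(v):=\kappa_0\min\big(|v|^2/C,\ |v|/\sqrt C\big).
\]
Let $C_P(\mu)$ be the best constant in the Poincar\'e inequality
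\[
\Var_\mu f\le C_P(\mu)\int|\nabla f|^2d\mu,\qquad f\in C_b^\infty,
\]
with the \emph{Euclidean} gradient. By Bobkov, Gentil and Ledoux \cite[Section 5]{BGL}, a universal $\kappa_0>0$ can be fixed so that
\begin{equation}\label{BGL}
C_P(\mu)\le C\quad\Longrightarrow\quad\mu\in T(\theta_C)\quad\Longrightarrow\quad C_P(\mu)\le C/(2\kappa_0).
\end{equation}
(Singular measures are reached by convolution with a narrow Gaussian.) These inequalities tensorize, and they are the weakest to give dimension-free concentration: the powers $\mu^{\otimes n}$ concentrate uniformly in $n$ only if $C_P(\mu)<\infty$, see \cite{GRS}.

For globally dissipative diffusions, Djellout, Guillin and Wu \cite{DGW} proved $T_2$ for the marginals and on the path space. With jumps $T_2$ is out of reach, since a non-Gaussian infinitely divisible law never has Gaussian tails. The Poincar\'e inequality may fail as well, as it does for the Poisson process. Wu \cite{Wu10} and Ma \cite{Ma} therefore proved inequalities of the form $\alpha(W_1(\eta,\mu))\le H(\eta|\mu)$, and Majka \cite{Majka} extended them, by coupling and Malliavin calculus, to equations that are dissipative only at infinity. These inequalities are governed by the trace $\int|z|^2\nu(dz)$. For a Lipschitz function of $n$ particles with independent noises, they allow fluctuations of order $\sqrt n$, whereas $T_2$ gives order one. Our aim is to find the counterpart of the theorem of \cite{DGW} for jump noise, without global dissipativity.

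Poincar\'e and entropy inequalities with a \emph{non-local} energy are well developed \cite{Wu00,Chafai,Wang}, but on Lipschitz functions they lead to the same trace. For infinitely divisible vectors with independent coordinates, Houdr\'e and Reynaud-Bouret \cite{HRB} obtained dimension-free bounds for norms, and for general Lipschitz functions after a shift of order $\sqrt d$. The closest earlier results that we know of are those of Monmarch\'e \cite{Mon15}. He used the embedded chain to prove Poincar\'e inequalities with the Euclidean gradient for the invariant laws of some contractive piecewise deterministic processes, mostly in dimension one. For diffusions without jumps, uniform functional inequalities and Wasserstein contraction beyond global dissipativity are the subject of recent work; see \cite{Lu,Mon26} and the references given there.

We show that the answer depends on a single quantity, the Hardy constant of $\nu$. The argument has two parts. In the computation of Bakry and \'Emery \cite{BE}, jumps produce a non-local Hessian term. We keep this term, and the Hardy inequality says that it controls the part of the variance which the gradient misses. (A similar term is exploited, for a different purpose, in \cite{ISV}.) This settles bounded time intervals and the globally dissipative case. We then make the bounds uniform in time by means of a coupling estimate and a conductance argument in the manner of Lov\'asz and Simonovits \cite{LS}. No reversibility is needed.

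\section{Main results}

Let $h=h(\nu)\in[0,\infty]$ be the best constant in the Hardy inequality
\begin{equation}\label{hardy}
\int\psi^2d\nu\le h^2\int|\nabla\psi|^2d\nu,\qquad\psi\in C_c^\infty(\R^m\setminus\{0\}).
\end{equation}

\begin{assH}(Hardy inequality for the L\'evy measure) $h<\infty$.
\end{assH}

\begin{assC}(Coupling) There are $M,\lambda>0$ such that, for all $x,y$ and $t\ge0$,
\[
W_1(\delta_xp_t,\delta_yp_t)+\|\delta_xp_t-\delta_yp_t\|_{TV}\le Me^{-\lambda t}(1+|x-y|),
\]
where $\|\mu-\eta\|_{TV}:=\sup_A|\mu(A)-\eta(A)|$.
\end{assC}

Estimates of this form, with explicit constants, are provided by the mirror coupling \cite{Majka17} and by the refined basic coupling \cite{LuoWang}. Couplings for multiplicative jump noise are studied in \cite{LiangWang}.

\begin{theorem}\label{main}
\begin{enumerate}
\item Suppose that Assumptions H and C hold. Then there is a unique invariant probability measure $\mu_0$, and a constant $C$ depending only on $K,\Lambda,\sigma_\infty,s,h,M,\lambda$, such that
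\[
C_P(\mu)\le C\qquad\text{and}\qquad\mu\in T(\theta_C)
\]
for $\mu=\mu_0$ and for all $\mu=\delta_xp_t$ with $x\in\R^d$, $t\ge0$. Moreover,
\[
\Var_{\mu_0}(p_tf)\le2e^{-t/C}\Var_{\mu_0}f,\qquad f\in L^2(\mu_0).
\]
\item If the noise is additive, then $\liminf_{t\downarrow0}C_P(\delta_xp_t)\ge h^2$ for every drift and every $x$, whether or not $h$ is finite.
\end{enumerate}
\end{theorem}

For additive noise this gives a complete characterization.

\begin{corollary}\label{iff}
Let the noise be additive and let Assumption D hold. Suppose that $Q$ is invertible, or that $\nu$ dominates a positive multiple of the Lebesgue measure on some ball. Then the following are equivalent:
\begin{enumerate}
\item $\nu$ satisfies Assumption H;
\item there is $C$ such that $\delta_xp_t\in T(\theta_C)$ for all $x$ and all $t\ge0$;
\item $\sup_{x,t}C_P(\delta_xp_t)<\infty$.
\end{enumerate}
\end{corollary}

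In contrast with the pure jump case of \cite{Majka}, neither rotational invariance nor a high activity of small jumps is required, and $\nu$ may be finite.

Under global dissipativity the noise may be degenerate and the constants are explicit. We put $a:=\sigma_\infty(s+h\Lambda)$.

\begin{theorem}\label{global}
Suppose that Assumption H holds and $K>0$. Let
\[
C_*:=\frac{a^2}{2K}+\sigma_\infty^2h^2 .
\]
Then $C_P(\mu)\le C_*$ and $\mu\in T(\theta_{C_*})$ for $\mu=\mu_0$ and for all $\mu=\delta_xp_t$. Moreover, $\mathbb P_{x,[0,T]}\in T(\theta_{2C_*/K})$ on the Hilbert space $L^2([0,T];\R^d)$, for all $x$ and $T$.
\end{theorem}

\begin{remark}
For additive noise and $b(x)=-Kx$, the covariance of $\mu_0$ is $\Sigma/(2K)$. Together with Theorem \ref{main}(2), this gives
\[
\max\Big(\frac{s^2}{2K},h^2\Big)\le\sup_{t}C_P(\delta_xp_t)\le\frac{s^2}{2K}+h^2 .
\]
Thus $C_*$ is optimal up to a factor $2$, for every L\'evy noise and in every dimension.
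\end{remark}

For bounded jumps we can improve the cost at large distances.

\begin{assM}(Bounded jumps with a monotone radial density) For some $R>0$,
\[
\nu(A)=\int_{S^{m-1}}\int_0^R\mathbf 1_A(re)\,k_e(r)\,dr\,\varpi(de),
\]
where $\varpi$ is any finite measure on the sphere and each $k_e\ge0$ is non-increasing.
\end{assM}

\begin{theorem}\label{poisson}
Let the noise be additive and let Assumption M hold.
\begin{enumerate}
\item Suppose that $K>0$, and put
\[
V:=\frac{s^2}{K}+R^2,\quad \Phi(q):=\frac{\cosh(32R|q|)-1}{(32R)^2},\quad c(v):=\frac{|v|}{64R}\log\Big(1+\frac{8R|v|}{V}\Big).
\]
Then $\mu=\mu_0$ and all $\mu=\delta_xp_t$ belong to $T(c)$ and satisfy
\begin{equation}\label{LSI}
\Ent_\mu(e^f)\le4V\int\Phi(\nabla f)e^fd\mu,\qquad f\in C_b^\infty .
\end{equation}
For all $x$ and $T$, the measure $\mathbb P_{x,[0,T]}$ satisfies the transportation inequality with cost $\gamma\mapsto\frac K2\int_0^Tc(\gamma_t)\,dt$.
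\item Suppose instead that Assumptions D and C hold, and let $\ell(r):=r\log(1+r)$. Then $\mu_0$ and all $\delta_xp_t$ belong to $T(c_1\ell(|\cdot|))$, where $c_1>0$ depends only on $K,K_0,K_1,s,R,M,\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) and Jensen's inequality give the Bennett bound
\[
\mu\big(f>\mu(f)+r\big)\le\exp\Big(-\frac r{64R}\log\Big(1+\frac{8Rr}V\Big)\Big)
\]
for every $1$-Lipschitz $f$, with the operator norm of $\Sigma$ in place of its trace. As $R\to0$ we recover, up to a numerical factor, the logarithmic Sobolev inequality of \cite{BE} and the additive case of \cite{DGW}. The growth $r\log r$ of the cost cannot be improved. Indeed, if $b(x)=-Kx$ and $\nu\ne0$, then $\mu_0$ is infinitely divisible and not Gaussian, so $e^{\alpha|x|\log|x|}$ is not $\mu_0$-integrable for large $\alpha$ \cite[Theorem 26.1]{Sato}.
\end{remark}

\begin{example}\label{ex}
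Let $\nu$ have a polar decomposition as in Assumption M, but over $r\in(0,\infty)$, and replace monotonicity with the condition $\bar k_e(r):=\int_r^\infty k_e\le Rk_e(r)$. On each ray,
\[
\int\psi^2k_e=2\int\psi\psi'\bar k_e\le2R\int|\psi\psi'|k_e ,
\]
so $h\le2R$. In particular, Assumption M implies Assumption H. The criterion covers truncated stable noise. It also covers the densities $k_e(r)=r^{-1-\alpha}e^{-r/R}$ with $\alpha\in[-1,2)$ and any spectral measure, that is, tempered stable noise, gamma noise and exponential jumps.

If $L$ consists of $n$ independent blocks, then $s$ and $h$ are at most the largest of their values for the blocks. Hence Theorems \ref{global} and \ref{poisson}(1) apply to dissipative systems of interacting particles with constants independent of $n$.
\end{example}

The obstruction in Theorem \ref{main}(2) occurs at small times. At equilibrium, the randomness of the jump \emph{times} can replace any regularity of $\nu$.

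\begin{theorem}\label{arbitrary}
Let the noise be additive, let $b$ be Lipschitz with constant $L_b$, and let $\nu$ be an arbitrary L\'evy measure on $\{|z|\le R\}$.
\begin{enumerate}
\item If $K>0$, then
\[
C_P(\mu_0)\le\frac{\|Q\|}{2K}+\frac{L_b^2}{K^2}\Big(R+\Big(\frac1K\int|z|^2\nu(dz)\Big)^{1/2}\Big)^2 .
\]
\item If Assumption D holds and $Q$ is invertible, then $C_P(\mu_0)<\infty$, and for every $t_0>0$ we have $\sup_{x,\,t\ge t_0}C_P(\delta_xp_t)<\infty$.
\end{enumerate}
In both cases \eqref{BGL} gives the corresponding Talagrand inequalities.
\end{theorem}

Part (1) applies, for instance, when the only noise is a Poisson process.

\begin{remark}
Our results do not contain those of \cite{Wu10,Ma,Majka}. These papers allow general jump coefficients $g(x,u)$ and need no Hardy condition, and \cite{Majka} treats the path space without global dissipativity, which we do not. Note also that in Theorem \ref{main} the dimension may enter through $M$ and $\lambda$, and it does so in our proof of Corollary \ref{iff}.
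\end{remark}

Section \ref{secP} treats bounded time intervals and contains the proofs of Theorem \ref{global} and Theorem \ref{main}(2). In Section \ref{secC} we pass to all times and prove Theorem \ref{main}(1) and Corollary \ref{iff}. Theorem \ref{arbitrary} is proved in Section \ref{secM}, and Theorem \ref{poisson} in Section \ref{secT}.

\section{Poincar\'e inequalities under the Hardy condition}\label{secP}

Assumption H is in force in this section, except in its last proof.

\begin{lemma}\label{ext}
Inequality \eqref{hardy} holds for all $\psi\in C^1(\R^m)$ with $\psi(0)=0$ and $|\nabla\psi(z)|\le C|z|$. Moreover, $\int|z|^{2k}\nu(dz)<\infty$ for all integers $k\ge1$.
\end{lemma}

\begin{proof}
By mollification, \eqref{hardy} holds on $C^1_c(\R^m\setminus\{0\})$. Apply it to $\chi_n\psi$, where the cut-off $\chi_n$ equals one on $\{1/n\le|z|\le n\}$ and satisfies $|\nabla\chi_n|\le C/|z|$. Since $|\psi\nabla\chi_n|\le C'|z|$, this term tends to zero in $L^2(\nu)$, and the first claim follows. Taking $\psi=(n\tanh(|z|/n))^k$ with $k\ge2$ and letting $n\to\infty$, we get $\int|z|^{2k}d\nu\le h^2k^2\int|z|^{2k-2}d\nu$.
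\end{proof}

We may assume that $b$ and $\sigma$ are smooth, with bounded derivatives of all positive orders. Indeed, for small $\varepsilon>0$ the map $I-\varepsilon b$ is continuous and strongly monotone. It therefore has a $(1+\varepsilon K)^{-1}$-Lipschitz inverse $J$, and $b\circ J=(J-I)/\varepsilon$ is Lipschitz. With $v=x-y$ and $w=Jx-Jy$, the left side of \eqref{osl} for the pair $(b\circ J,\sigma\circ J)$ is at most
\[
-K|w|^2-\varepsilon^{-1}|v-w|^2\le-\frac{K}{1+\varepsilon K}|v|^2 .
\]
A further mollification preserves \eqref{sig} and \eqref{osl}, by Jensen's inequality. The resulting coefficients converge locally uniformly to $(b,\sigma)$, and their constants converge to the original ones. It\^o's formula for the squared difference of the solutions, stopped when $X$ leaves a large ball, and Gronwall's lemma show that the solutions converge in probability, at fixed times and in $L^2([0,T];\R^d)$. Inequalities tested on $C_b^\infty$ pass to this limit.

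We treat marginals and paths together. Split $[0,T]$ into intervals $I_1,\dots,I_n$ of length $\tau=T/n$, and let $Y_t=(Y_t^k)_{k\le n}$ with $Y^k_t:=\tau^{-1}\int_{I_k\cap[0,t]}X_r\,dr$. For $g\in C_b^\infty$ define
\[
u(t,x,y):=\E[g(X_T,Y_T)\mid X_t=x,\,Y_t=y].
\]
Since $L$ has all moments, $u$ has bounded space derivatives of all orders and solves the backward equation $\A u=0$, see \cite[Chapters 3 and 4]{Kunita}. Here, for $t\in I_k$,
\begin{align*}
\A\phi:={}&\partial_t\phi+\tau^{-1}\langle x,\nabla_{y^k}\phi\rangle+\langle b,\nabla\phi\rangle+\tfrac12\operatorname{tr}(\sigma Q\sigma^T\nabla^2\phi)\\
&+\int\big(\Delta_z\phi-\langle\nabla\phi,\sigma z\rangle\big)\nu(dz),
\end{align*}
where $\nabla$ acts on $x$ and $\Delta_z\phi(x):=\phi(x+\sigma(x)z)-\phi(x)$. For $t\in I_k$ put $\zeta:=\tau^{-1}\nabla_{y^k}u$. Then
\begin{equation}\label{zeta}
\zeta(t,X_t,Y_t)=\tau^{-1}\E[\nabla_{y^k}g(X_T,Y_T)\mid\mathcal F_t].
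\end{equation}
We abbreviate $\E_t\phi:=\E\phi(t,X_t,Y_t)$, so that $\frac d{dt}\E_t\phi=\E_t\A\phi$.

\begin{lemma}\label{gamma2}
Let $q:=\nabla u$, $\partial_q\sigma:=\sum_iq_i\partial_i\sigma$ and
\[
S:=\|(\nabla^2u\,\sigma-\partial_q\sigma)Q^{1/2}\|_{HS}^2+\int|\Delta_zq-(\partial_q\sigma)z|^2\nu(dz).
\]
Then
\begin{align}
\A|q|^2&\ge S+2K|q|^2-2\langle q,\zeta\rangle,\label{G1}\\
\A(u^2)&\le\big(a|q|+\sigma_\infty h\sqrt S\big)^2.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\A u=0$ in $x_i$ gives
\[
-\A q_i=\zeta_i+\langle\partial_ib,q\rangle+\langle\nabla^2u\,\sigma Q^{1/2},\partial_i\sigma\,Q^{1/2}\rangle_{HS}+\int\langle\Delta_zq,(\partial_i\sigma)z\rangle\nu(dz).
\]
We insert this into the identity
\[
\A|q|^2=2\langle q,\A q\rangle+\|\nabla^2u\,\sigma Q^{1/2}\|^2_{HS}+\int|\Delta_zq|^2\nu(dz)
\]
and complete the squares. The result is
\[
\A|q|^2=S-\|\partial_q\sigma\,\Sigma^{1/2}\|_{HS}^2-2\langle\partial_qb,q\rangle-2\langle q,\zeta\rangle ,
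\]
and \eqref{G1} follows from the infinitesimal form of \eqref{osl}.

Next, $\A(u^2)=|Q^{1/2}\sigma^Tq|^2+\int(\Delta_zu)^2\nu(dz)$. Write $\Delta_zu=\langle\sigma^Tq,z\rangle+\psi(z)$. Then $\psi(0)=0$ and $\nabla\psi(z)=\sigma^T\Delta_zq$, so Lemma \ref{ext} applies. By Minkowski's inequality,
\[
\sqrt{\A(u^2)}\le|\Sigma^{1/2}\sigma^Tq|+\|\psi\|_{L^2(\nu)}\le\sigma_\infty s|q|+\sigma_\infty h\|\Delta_zq\|_{L^2(\nu)}.
\]
Finally, $\|\Delta_zq\|_{L^2(\nu)}\le\sqrt S+\Lambda|q|$ by \eqref{sig}.
\end{proof}

\begin{proposition}\label{local}
Let $K_-:=\max(-K,0)$. For all $x$ and $T$,
\[
C_P(\delta_xp_T)\le2(a^2T+\sigma_\infty^2h^2)e^{2K_-T}.
\]
\end{proposition}

\begin{proof}
Let $g$ depend on $x$ only, so that $\zeta=0$. By \eqref{G1}, $\frac d{dt}(e^{2K_-t}\E_t|q|^2)\ge\E_tS$. Hence both $\sup_t\E_t|q|^2$ and $\int_0^T\E_tS\,dt$ are at most $e^{2K_-T}\E|\nabla g(X_T)|^2$. Now apply \eqref{G2} in the identity $\Var g(X_T)=\int_0^T\E_t\A(u^2)\,dt$.
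\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By \eqref{G2} and the Cauchy--Schwarz inequality,
\[
\Var g(X_T,Y_T)\le C_*\mathcal I,\qquad\text{where}\quad\mathcal I:=\int_0^T\E_t(S+2K|q|^2)\,dt .
\]
If $g$ depends on $x$ only, then \eqref{G1} gives $\mathcal I\le\E|\nabla g(X_T)|^2$. Thus $C_P(\delta_xp_T)\le C_*$. Letting $T\to\infty$ gives the same bound for $\mu_0$, and \eqref{BGL} applies.

If $g$ depends on $y$ only, then $q=0$ at time $T$, and \eqref{G1} gives
\[
\mathcal I\le2\int_0^T\E_t\langle q,\zeta\rangle dt\le2\Big(\frac{\mathcal I}{2K}\Big)^{1/2}\Big(\int_0^T\E_t|\zeta|^2dt\Big)^{1/2}.
\]
By \eqref{zeta}, therefore, $\mathcal I\le\frac2K\,\E\,\tau^{-1}\sum_k|\nabla_{y^k}g(Y_T)|^2$.

Let $\Pi_n$ be the orthogonal projection of $L^2([0,T];\R^d)$ onto the functions that are constant on each $I_k$. On its range the squared norm is $\tau\sum_k|y^k|^2$. We have thus shown that the law of $\Pi_nX$ has Poincar\'e constant at most $2C_*/K$, and so it belongs to $T(\theta_{2C_*/K})$. Now let $n\to\infty$. The maps $\Pi_n$ converge pointwise to the identity and do not increase relative entropy, while $\mathcal T_c$ is weakly lower semicontinuous for every lower semicontinuous cost $c\ge0$. Hence the inequality passes to $\mathbb P_{x,[0,T]}$.
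\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $X_0=x$, Dynkin's formula gives $t^{-1}\E\phi(X_t-x)\to\int\phi\,d\nu$ as $t\downarrow0$. Given $\psi\in C_c^\infty(\R^d\setminus\{0\})$, we use this for $\phi=\psi$, $\psi^2$ and $|\nabla\psi|^2$, and obtain
\[
t^{-1}\Var\psi(X_t-x)\to\int\psi^2d\nu,\qquad t^{-1}\E|\nabla\psi(X_t-x)|^2\to\int|\nabla\psi|^2d\nu .
\]
So \eqref{hardy} holds with $\liminf_{t\downarrow0}C_P(\delta_xp_t)$ in place of $h^2$, whenever this limit is finite.
\end{proof}

\section{Coupling and bounds uniform in time}\label{secC}

We first use the $W_1$ part of Assumption C to show that the transition laws have no bottlenecks at a certain large scale. The total variation part then excludes bottlenecks at smaller scales.

Let $A^r:=\{x:\operatorname{dist}(x,A)<r\}$. We call a probability measure $\mu$ \emph{$r$-expanding} if
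\[
1-\mu(A)-\mu(B)\ge\mu(A)\mu(B)\qquad\text{whenever }\operatorname{dist}(A,B)\ge r.
\]
Equivalently,
\begin{equation}\label{exp}
\mu(A^r)\ge\frac{2\mu(A)}{1+\mu(A)}
\end{equation}
for all Borel sets $A$. By the symmetry of the definition, it is enough to check \eqref{exp} when $\mu(A)\le1/2$. Inequality \eqref{exp} says that passing from $A$ to $A^r$ at least doubles the \emph{odds} $\mu(A)/(1-\mu(A))$. Passing to $A^{kr}$ therefore multiplies them by at least $2^k$.

Every $\mu$ is $r$-expanding for $r>2\sqrt{C_P(\mu)}$. To see this, apply the Poincar\'e inequality to a smooth $f$ with $0\le f\le1$, $f=1$ on $A$, $f=0$ on $B$ and $|\nabla f|\le2/r$. Its gradient vanishes on $A\cup B$, and its variance is at least $\mu(A)\mu(B)$.

\begin{lemma}\label{expansion}
Let $P$ be a Markov kernel such that each $\delta_xP$ is $\rho$-expanding and $W_1(\delta_xP,\delta_yP)\le(1+|x-y|)/96$. Put $r:=14\rho+1$. If $\mu$ is $r$-expanding, then so is $\mu P$.
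\end{lemma}

\begin{proof}
Let $\alpha:=\mu P(A)\le1/2$ and $B:=\{x:P(x,A)>1/8\}$.

Suppose first that $\int_{B^c}P(x,A)\mu(dx)\ge\alpha/2$. For $x\notin B$ we have
\[
P(x,A^{3\rho})\ge\frac{8P(x,A)}{1+8P(x,A)}\ge4P(x,A).
\]
Hence $\mu P(A^r)\ge2\alpha$.

Otherwise $\mu(B)\ge\alpha/2$, and so $\mu(B^{4r})\ge8\alpha/(1+8\alpha)$. For $x\in B$, the odds of $A^{7\rho}$ under $\delta_xP$ are at least $2^7/7$, so $P(x,A^{7\rho})\ge11/12$. For every $y\in B^{4r}$ there is $x\in B$ with $W_1(\delta_xP,\delta_yP)\le(1+4r)/96$. Under an optimal coupling of these two laws, the distance is less than $(1+4r)/8$ with probability at least $11/12$. Since $7\rho+(1+4r)/8\le r$, we get $P(y,A^r)\ge5/6$. Therefore
\[
\mu P(A^r)\ge\frac56\cdot\frac{8\alpha}{1+8\alpha}\ge\frac{2\alpha}{1+\alpha},
\]
where the last step uses $\alpha\le1/2$.
\end{proof}

We need Cheeger's inequality in the form given by Lawler and Sokal \cite{LawlerSokal}. If a symmetric probability measure $\Pi$ with marginals $\eta$ satisfies $\Pi(A\times A^c)\ge k\,\eta(A)\eta(A^c)$ for all $A$, then
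\[
\Var_\eta f\le\frac 8{k^2}\cdot\frac12\int(f(y)-f(y'))^2\,\Pi(dy\,dy'),\qquad f\in L^2(\eta).
\]

\begin{lemma}\label{conductance}
Let $\mu$ be $r$-expanding, and let $P$ be a Markov kernel with $\|\delta_xP-\delta_yP\|_{TV}\le1/8$ for $|x-y|<r$. Then
\[
\Var_{\mu P}f\le12800\int\Var_{\delta_xP}(f)\,\mu(dx),\qquad f\in L^2(\mu P).
\]
\end{lemma}

\begin{proof}
Let $\Pi:=\int\delta_xP\otimes\delta_xP\,\mu(dx)$. Take $A$ with $\alpha:=\mu P(A)\le1/2$, and put $g:=P\mathbf 1_A$ and $B:=\{g>7/8\}$. On $B^r$ we have $g>3/4$, so $\mu(B^r)\le2/3$. By expansion, $\mu(B^r\setminus B)\ge\mu(B)/3$. Hence
\[
\int_{B^c}g\,d\mu\ge\frac14\mu(B)\ge\frac14\int_Bg\,d\mu ,
\]
which gives $\int_{B^c}g\,d\mu\ge\alpha/5$. It follows that $\Pi(A\times A^c)=\int g(1-g)\,d\mu\ge\alpha/40$. Cheeger's inequality with $k=1/40$ completes the proof.
\end{proof}

\begin{proposition}\label{uniform}
Let Assumption C hold. Suppose that there are $t_0\ge0$ and a finite non-decreasing function $C(\cdot)$ such that $C_P(\delta_xp_t)\le C(t)$ for all $x$ and all $t\ge t_0$. Then there is a unique invariant probability measure $\mu_0$, and a time $T$ depending only on $M,\lambda,t_0$ and $C(\cdot)$, such that
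\[
C_P(\mu)\le12800\,C(T)
\]
for $\mu=\mu_0$ and for all $\mu=\delta_xp_t$ with $t\ge t_0$. Moreover, $\Var_{\mu_0}(p_Tf)\le(1-\frac1{12800})\Var_{\mu_0}f$.
\end{proposition}

\begin{proof}
Choose $t_1>t_0$ with $Me^{-\lambda t_1}\le1/96$. Then $\int|y|\,\delta_xp_{t_1}(dy)\le|x|/96+\text{const}$, so the first moments of $\delta_0p_t$ are bounded in $t$. By Assumption C, $\delta_0p_t$ is Cauchy in total variation, and all $\delta_xp_t$ converge to the same limit $\mu_0$. This limit is the unique invariant measure.

Put $\rho:=1+2\sqrt{C(t_0+t_1)}$ and $r:=14\rho+1$. The measures $\delta_xp_t$ with $t_0\le t\le t_0+t_1$ are $\rho$-expanding. By Lemma \ref{expansion} with $P=p_{t_1}$ and induction, all $\delta_xp_t$ with $t\ge t_0$ are $r$-expanding, and hence so is $\mu_0$.

Choose $t_2\ge t_1$ with $Me^{-\lambda t_2}(1+r)\le1/8$, and let $T:=t_0+t_2$. For $t\le T$ the bound on $C_P(\delta_xp_t)$ holds by assumption. For $t>T$, Lemma \ref{conductance} with $P=p_{t_2}$ gives
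\[
\Var_{\delta_xp_t}f\le12800\int\Var_{\delta_yp_{t_2}}(f)\,\delta_xp_{t-t_2}(dy)\le12800\,C(T)\,p_t|\nabla f|^2(x).
\]
Letting $t\to\infty$ gives the bound for $\mu_0$. The last claim is Lemma \ref{conductance} with $\mu=\mu_0$ and $P=p_T$, because $\int\Var_{\delta_xp_T}(f)\,\mu_0(dx)=\Var_{\mu_0}f-\Var_{\mu_0}(p_Tf)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Combine Proposition \ref{local}, Proposition \ref{uniform} with $t_0=0$, and \eqref{BGL}. The decay of the variance follows by iteration, since $\Var_{\mu_0}(p_tf)$ is non-increasing in $t$.
\end{proof}

Corollary \ref{iff} follows from Theorem \ref{main}, \eqref{BGL} and the next lemma. The lemma is a variant of the results of \cite{Majka17,LuoWang}, and we prove it by the argument of \cite{HM}.

\begin{lemma}\label{harris}
Under the hypotheses of Corollary \ref{iff}, Assumption C holds.
\end{lemma}

\begin{proof}
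Two solutions $X,X'$ driven by the same noise satisfy $\frac d{dt}|X_t-X'_t|\le K_0-K_1|X_t-X_t'|$. If they start at $x$ and $y$, then
\begin{equation}\label{sync}
|X_t-X'_t|\le e^{-K_1t}|x-y|+K_0/K_1 .
\end{equation}
This bounds the distance between the means of $\delta_xp_t$ and $\delta_yp_t$. It\^o's formula for two independent solutions with the same initial point, together with \eqref{osl}, shows that $\E|X_t-\E X_t|^2$ is bounded uniformly in $x$ and $t\le1$. Hence there is $C_1>0$ such that \emph{every} coupling of $\delta_xp_t$ and $\delta_yp_t$ with $t\le1$ satisfies
\begin{equation}\label{any}
\E|X_t-X_t'|\le e^{-K_1t}|x-y|+C_1 .
\end{equation}
Put $\gamma:=e^{-K_1}$ and $r:=2C_1/(1-\gamma)$. We claim that there is $\delta>0$ such that $\|\delta_xp_1-\delta_yp_1\|_{TV}\le1-\delta$ whenever $|x-y|\le r$.

Suppose that $Q$ is invertible. Use the same noise for both solutions, and add to $X'$ the drift $(r+K_0)(X-X')/|X-X'|$ until they meet. They meet by time $1$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $p_1(y,A)^2\le C_2\,p_1(x,A)$ with $C_2=\exp(\|Q^{-1}\|(r+K_0)^2)$. This gives the claim with $\delta=1/(4C_2)$.

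Suppose instead that $\nu$ dominates a multiple of the uniform law on a ball of radius $\varrho$. Split the corresponding compound Poisson process off from $L$. Use the same remaining noise and the same jump times for both solutions. Two balls of radius $\varrho$ whose centres are at most $\varrho$ apart contain a common ball of radius $\varrho/2$. So each pair of uniform jumps can be coupled in such a way that, with conditional probability at least $2^{-d}$, it reduces $|X-X'|$ by $\varrho\wedge|X-X'|$. Fix $n>(r+K_0)/\varrho$. If there are exactly $n$ such jumps in $[0,1]$ and all of them succeed, then $X_1=X_1'$. The claim follows.

Let $\beta:=\delta/(2C_1)$ and $\mathsf d(x,y):=\mathbf 1_{x\ne y}+\beta|x-y|$. For a maximal coupling at time $1$, \eqref{any} gives
\[
\E\,\mathsf d(X_1,X_1')\le\begin{cases}1-\delta/2+\beta\gamma|x-y|,&|x-y|\le r,\\ 1+\beta\frac{1+\gamma}2|x-y|,&|x-y|>r.\end{cases}
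\]
For $x\ne y$ both bounds are at most $\gamma'\mathsf d(x,y)$, with a constant $\gamma'<1$. We iterate this estimate and use \eqref{any} for the fractional part of $t$.
\end{proof}

\section{Bounds on Malliavin derivatives}\label{secM}

Let $\omega$ be a Poisson random measure on $[0,T]\times\{|z|\le R\}$ with finite intensity $\mathsf m=dt\,\nu(dz)$, and let $D_\xi F(\omega):=F(\omega+\delta_\xi)-F(\omega)$. We shall estimate $D_{t,z}F$ by differentiating in $t$. Differentiation in the jump times goes back to Carlen and Pardoux \cite{CP}.

Let $\mathcal R$ be the operator that multiplies the $n$-th Poisson chaos by $1/(n+1)$. It is the resolvent of the Ornstein--Uhlenbeck semigroup, so it preserves positivity by Mehler's formula. Therefore $\|U\|_*:=(\E[U\,\mathcal RU])^{1/2}$ is a Hilbert norm such that $\|U\|_*\le\|U\|_{L^2}$, and $\|U\|_*\le\|U'\|_*$ whenever $|U|\le U'$. For bounded $F$, the covariance identity on the Poisson space reads
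\begin{equation}\label{cov}
\Var F=\int\|D_\xi F\|_*^2\,\mathsf m(d\xi).
\end{equation}
For these facts see \cite[Chapters 18 and 20]{LP}. We use \eqref{cov} twice, in opposite directions, so it matters that it is an equality.

\begin{lemma}\label{mall}
Let $F$ and $G\ge0$ be bounded functionals, and let $k\ge0$ be a bounded function, such that for all $\omega,t,z$,
\begin{equation}\label{shift}
|D_{t,z}F(\omega)-D_{0,z}F(\omega)|\le\int_0^tk(r,z)\,G(\omega+\delta_{(r,z)})\,dr .
\end{equation}
Put $w(t,z):=2(T-t)k(t,z)$. Then
\[
\sqrt{\Var F}\le\Big(T\int\E|D_{0,z}F|^2\nu(dz)\Big)^{1/2}+\big(\|w\|_{L^2(\mathsf m)}+\|w\|_\infty\big)\|G\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Since $G(\omega+\delta_\xi)=G+D_\xi G$, the properties of $\|\cdot\|_*$ give
\[
\|D_{t,z}F\|_*\le\|D_{0,z}F\|_{L^2}+\int_0^tk(r,z)\big(\|G\|_{L^2}+\|D_{r,z}G\|_*\big)dr .
\]
Take the norm in $L^2(\mathsf m)$. By \eqref{cov}, the left side becomes $\sqrt{\Var F}$. By Hardy's inequality $\int_0^T(\int_0^t\phi)^2dt\le4\int_0^T(T-t)^2\phi(t)^2dt$, the norm of the last term is at most
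\[
\|w\|_{L^2(\mathsf m)}\|G\|_{L^2}+\|w\|_\infty\Big(\int\|D_\xi G\|_*^2\,\mathsf m(d\xi)\Big)^{1/2}.
\]
By \eqref{cov} again, the last integral equals $\Var G\le\|G\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}]
We estimate $\Var f(X_T)$ for $f\in C_b^\infty$ and $X_0=x$. Our bounds will depend on $b$ and $\nu$ only through $K$, $L_b$, $R$ and an upper bound for $v^2:=\int|z|^2d\nu$. By approximation, we may thus assume that $b$ is smooth and $\nu$ is finite. We absorb the compensator into the drift.

Let $\E^W$ denote expectation over the Brownian motion, for a fixed configuration $\omega$ of jumps. Put
\[
F(\omega):=\E^Wf(X_T),\qquad G(\omega):=\big(\E^W|\nabla f(X_T)|^2\big)^{1/2}.
\]
The Brownian Malliavin derivative of $X_T$ at time $t$ has norm at most $\|Q\|^{1/2}e^{-K(T-t)}$. By the Poincar\'e inequality on the Wiener space,
\begin{equation}\label{wiener}
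\Var(f(X_T)\mid\omega)\le G(\omega)^2\,\|Q\|\int_0^Te^{-2Kt}dt .
\end{equation}
It remains to bound $\Var F$. Let $X^{t,z}$ be the solution with an additional jump $z$ at time $t$. For $t<t'$, Gronwall's lemma gives
\[
|X^{t,z}_{t'}-X^{t',z}_{t'}|=|X^{t,z}_{t'}-X_{t'}-z|\le(e^{L_b(t'-t)}-1)|z| .
\]
After time $t'$ the two solutions have the same noise. Hence $t\mapsto X_T^{t,z}$ is Lipschitz, with speed at most $k(t,z):=L_b|z|e^{-K(T-t)}$. So \eqref{shift} holds and Lemma \ref{mall} applies.

(1) If $K>0$, then $\|w\|_{L^2(\mathsf m)}\le L_bvK^{-3/2}$ and $\|w\|_\infty\le L_bR/K$. Also $|D_{0,z}F|\le\|\nabla f\|_\infty|z|e^{-KT}$, so the first term in Lemma \ref{mall} vanishes as $T\to\infty$. Adding \eqref{wiener} and letting $T\to\infty$, we obtain the stated bound.

(2) The process $X_t':=X_t+(1-t/T)z$ starts at $x+z$ and ends at $X_T$. It solves the same equation as $X$, with $dW_t$ replaced by $dW_t+\vartheta_t\,dt$, where
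\[
\vartheta_t:=Q^{-1/2}\big(b(X_t)-b(X'_t)-z/T\big),\qquad|\vartheta_t|\le\|Q^{-1}\|^{1/2}(L_b+1/T)|z| .
\]
By Girsanov's theorem, $D_{0,z}F=\E^W[(Z-1)f(X_T)]$, where $\E^WZ=1$ and
\[
\E^W(Z-1)^2\le\exp\big(T\|Q^{-1}\|(L_b+1/T)^2|z|^2\big)-1 .
\]
Since $|z|\le R$, the Cauchy--Schwarz inequality and \eqref{wiener} give $|D_{0,z}F|\le C_T|z|G$, with $C_T$ locally bounded in $T\in(0,\infty)$. Lemma \ref{mall} and \eqref{wiener} now bound $C_P(\delta_xp_T)$, uniformly in $x$ and locally uniformly in $T\in(0,\infty)$. The original equation satisfies Assumption C by Lemma \ref{harris}, so Proposition \ref{uniform} finishes the proof.
\end{proof}

\section{Proofs of logarithmic Sobolev and transportation inequalities}\label{secT}

In this section the noise is additive and Assumption M holds. We put
\[
\Psi(y):=ye^y-e^y+1,\qquad B(q',q):=\Phi(q')-\Phi(q)-\langle\nabla\Phi(q),q'-q\rangle .
\]
On $[0,\infty)$ the function $\Psi$ is convex and increasing, and $y^2/2\le\Psi(y)\le y^2e^y/2$.

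\subsection{The entropy estimate}

The following lemma plays the role of \eqref{G2}.

\begin{lemma}\label{onejump}
Let $\phi\in C^1(\R^d)$ with $\phi(0)=0$, and let $q:=\nabla\phi(0)$. Then
\[
\tfrac12\langle q,Qq\rangle+\int\Psi(\phi)\,d\nu\le4s^2\Phi(q)+4R^2\int e^\phi B(\nabla\phi,q)\,d\nu .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\psi\in C^1[0,R]$ with $\psi(0)=0$. We claim that
\begin{equation}\label{ray}
\Psi(\psi(r))\le\frac1R\int_0^re^{\psi}\,\Psi(R|\psi'|)\,dt,\qquad r\le R.
\end{equation}
If $\psi(r)\ge0$, let $E:=\{t\le r:\psi(t)>0\}$. Then $\psi(r)\le\frac1R\int_0^RR|\psi'|\mathbf 1_E\,dt$. Now \eqref{ray} follows from Jensen's inequality, because $e^\psi\ge1$ on $E$.

If $\psi(r)<0$, we use the inequality $\Psi(y)\le2(1-e^{y/2})^2$ for $y\le0$. It holds because the right side minus the left vanishes at $0$ and has derivative $e^y(2-y-2e^{-y/2})\le0$. Thus
\[
\Psi(\psi(r))\le\frac12\Big(\int_0^re^{\psi/2}|\psi'|\,dt\Big)^2\le\frac R2\int_0^re^\psi|\psi'|^2dt ,
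\]
which again gives \eqref{ray}.

Integrate \eqref{ray} along each ray, and use $\int_t^Rk_e\le Rk_e(t)$. For every $\psi\in C^1(\R^d)$ with $\psi(0)=0$, this yields
\begin{equation}\label{enthardy}
\int\Psi(\psi)\,d\nu\le\int e^\psi\,\Psi(R|\nabla\psi|)\,d\nu .
\end{equation}

\emph{Step 2.} Write $\phi=l+\psi$ with $l(z):=\langle q,z\rangle$. By convexity of the exponential, $l(e^\psi-1)\le\Psi(\psi)+e^l-1-l$. Therefore
\[
\Psi(\phi)=e^l\Psi(\psi)+e^l\,l(e^\psi-1)+\Psi(l)\le2e^l\Psi(\psi)+(e^l-1)^2 .
\]
We have $|l|\le R|q|$ on the support of $\nu$. With $v:=\nabla\psi=\nabla\phi-q$, inequality \eqref{enthardy} gives
\begin{equation}\label{step2}
\tfrac12\langle q,Qq\rangle+\int\Psi(\phi)\,d\nu\le s^2|q|^2e^{2R|q|}+R^2\int e^\phi|v|^2e^{2R|q|+R|v|}d\nu .
\end{equation}

\emph{Step 3.} Since $\sinh y/y\ge\frac12e^{y/2}$ for $y>0$, we have $\nabla^2\Phi(p)\ge\frac12e^{16R|p|}I$ for all $p$. Let $U$ have density $2(1-t)$ on $[0,1]$, and put $\mathsf n:=\E|q+Uv|$. By Taylor's formula and Jensen's inequality,
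\begin{equation}\label{breg}
B(q+v,q)\ge\tfrac14|v|^2e^{16R\mathsf n}\qquad\text{for all }q,v.
\end{equation}
We have $\mathsf n\ge|q|-|v|/3$, because $\E U=1/3$. We also have $\mathsf n\ge|v|\inf_{t}\E|U-t|\ge|v|/8$, because the density of $U$ is at most $2$. Hence $2|q|+|v|\le2\mathsf n+\frac53|v|\le16\mathsf n$, and so
\[
|v|^2e^{2R|q|+R|v|}\le4B(q+v,q).
\]
Applying \eqref{breg} to $B(q,0)=\Phi(q)$, for which $\mathsf n=|q|/3$, we also get $|q|^2e^{2R|q|}\le4\Phi(q)$. It remains to insert these two bounds into \eqref{step2}.
\end{proof}

We pass from entropy to transport by the Hamilton--Jacobi argument of \cite{BGL,GGM}.

\begin{lemma}\label{HJ}
Let $\Theta$ be a smooth, even, convex function on a Euclidean space. Suppose that $\Theta(p)\ge\varepsilon|p|^2$ for some $\varepsilon>0$, and that $\Theta(tp)\le t^2\Theta(p)$ for $t\in[0,1]$. If $\Ent_\mu(e^f)\le\int\Theta(\nabla f)e^fd\mu$ for all $f\in C_b^\infty$, then $\mu\in T(\Theta^*)$, where $\Theta^*$ is the Legendre transform.
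\end{lemma}

\begin{proof}
By duality, $\mu\in T(c)$ is equivalent to
\[
\int\exp\big(\inf_y\{f(y)+c(x-y)\}\big)\,\mu(dx)\le e^{\mu(f)}
\]
for all bounded Lipschitz $f$. This form is stable under weak limits. By tensorization with the Gaussian logarithmic Sobolev inequality, the convolution of $\mu$ with a narrow Gaussian satisfies the hypothesis with $(1+\delta)\Theta$, where $\delta$ is arbitrarily small. So we may assume that $\mu$ has a density, and the hypothesis then extends to bounded Lipschitz functions.

The function $f_t(x):=\inf_y\{f(y)+t\Theta^*((x-y)/t)\}$ is Lipschitz and solves $\partial_tf_t+\Theta(\nabla f_t)=0$ almost everywhere. Let $Z_t:=\int e^{tf_t}d\mu$. For almost every $t\in(0,1]$,
\[
t^2Z_t\,\frac d{dt}\Big(\frac{\log Z_t}t\Big)=\Ent_\mu(e^{tf_t})-t^2\int\Theta(\nabla f_t)e^{tf_t}d\mu\le0 .
\]
Hence $\log Z_1\le\lim_{t\downarrow0}t^{-1}\log Z_t=\mu(f)$.
\end{proof}

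\begin{proof}[Proof of Theorem \ref{poisson}(1)]
We use the smooth setting of Section \ref{secP} with $g=e^f$, but now put $q:=\nabla\log u$ and $\xi:=\zeta/u$. Let $\phi(z):=\Delta_z\log u$ and
\[
\mathcal B:=\int e^{\phi(z)}B(q(x+z),q(x))\,\nu(dz).
\]
Since $\A u=0$, Lemma \ref{onejump} gives
\begin{equation}\label{E1}
\A(u\log u)=u\Big(\tfrac12\langle q,Qq\rangle+\int\Psi(\phi)\,d\nu\Big)\le4u\big(s^2\Phi(q)+R^2\mathcal B\big).
\end{equation}
Next, $\A(\partial_iu)=-\langle\partial_ib,\nabla u\rangle-\zeta_i$. We apply the chain rule to the jointly convex function $(u,w)\mapsto u\Phi(w/u)$ at $w=\nabla u$. The Gaussian second order term is non-negative, and the remainder produced by the jumps is exactly $u\mathcal B$. Since $\nabla\Phi(q)$ is a non-negative multiple of $q$, condition \eqref{osl} yields, for any sign of $K$,
\begin{equation}\label{E2}
\A(u\Phi(q))\ge u\big(\mathcal B+\langle Kq-\xi,\nabla\Phi(q)\rangle\big).
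\end{equation}
Now let $K>0$. By \eqref{E1},
\[
\Ent\big(e^{f(X_T,Y_T)}\big)\le4V\mathcal J,\qquad\text{where}\quad\mathcal J:=\int_0^T\E_t\big[u(\mathcal B+K\Phi(q))\big]dt .
\]

Suppose that $f$ depends on $x$ only, so that $\xi=0$. As $\langle q,\nabla\Phi(q)\rangle\ge\Phi(q)$, inequality \eqref{E2} gives $\mathcal J\le\E[e^f\Phi(\nabla f)](X_T)$. This proves \eqref{LSI} for $\delta_xp_T$, and in the limit for $\mu_0$. With $\beta:=32R$,
\[
\Phi^*(v)=\beta^{-2}\int_0^{\beta|v|}\operatorname{arsinh}r\,dr\ge\frac{|v|}{2\beta}\log(1+\beta|v|).
\]
So $(4V\Phi)^*\ge c$, and Lemma \ref{HJ} gives $\mu\in T(c)$.

Suppose that $f$ depends on $y$ only, so that $q=0$ at time $T$. By convexity,
\[
\langle Kq-\xi,\nabla\Phi(q)\rangle=\tfrac K2\langle q,\nabla\Phi(q)\rangle+\tfrac K2\langle q-\tfrac2K\xi,\nabla\Phi(q)\rangle\ge K\Phi(q)-\tfrac K2\Phi(\tfrac2K\xi).
\]
Thus \eqref{E2} gives $\mathcal J\le\frac K2\int_0^T\E_t[u\Phi(\frac2K\xi)]\,dt$. By \eqref{zeta} and Jensen's inequality for the jointly convex function above, the law of $Y_T$ satisfies the hypothesis of Lemma \ref{HJ} with
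\[
\Theta(p)=2KV\tau\sum_k\Phi\Big(\frac{2p_k}{K\tau}\Big),\qquad\Theta^*(v)=\frac{K\tau}2\sum_k(4V\Phi)^*(v_k).
\]
This gives the stated inequality for the law of $\Pi_nX$. We let $n\to\infty$ as in the proof of Theorem \ref{global}.
\end{proof}

\subsection{Dissipativity at infinity}

We first prove a transportation inequality that ignores short distances, by Marton's induction \cite{Marton}. We then restore the short distances using Theorem \ref{main} and a truncation in the spirit of \cite{CG}. We need the inequality
\begin{equation}\label{liu}
W_2^2(g\mu,\mu)\le2C_P(\mu)\Var_\mu g
\end{equation}
for probability densities $g$, see \cite{Liu}. It extends from smooth to arbitrary $\mu$ by Gaussian convolution, which does not increase the $\chi^2$-divergence.

\begin{proof}[Proof of Theorem \ref{poisson}(2)]
The function $\ell$ is convex and increasing, with $\ell(2r)\le4\ell(r)$ and $\ell(r)\le r^2$. We identify a radial cost with its profile. All constants below depend only on the parameters listed in the theorem.

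\emph{Step 1: bounded times.} Let $\kappa:=1+|K|$ and $\Phi_t(q):=\Phi(e^{\kappa t}q)$. The power series of $\cosh$ shows that $\Phi_t-\Phi$ is non-negative and convex. Also $\partial_t\Phi_t=\kappa\langle q,\nabla\Phi_t\rangle$. For $f$ depending on $x$ only, the proof of \eqref{E2} therefore gives
\[
\A(u\Phi_t(q))\ge u\big(\mathcal B+(K+\kappa)\langle q,\nabla\Phi_t(q)\rangle\big)\ge u(\mathcal B+\Phi(q)).
\]
Let $t_1:=(\log2)/K_1$. By \eqref{E1}, each $\delta_xp_t$ with $t\le t_1$ satisfies the hypothesis of Lemma \ref{HJ} with $\Theta=4(s^2+R^2)\Phi_{t_1}$. Hence these measures belong to $T(c_0\ell)$ for some $c_0>0$.

\emph{Step 2: long distances.} Put $r_0:=K_0/K_1$ and $\chi(r):=c_0\,\ell((r/2-r_0)_+)$, and let $P:=p_{t_1}$. We show that $\mu\in T(\chi)$ implies $\mu P\in T(\chi)$. By Step 1, it then follows that all $\delta_xp_t$ belong to $T(\chi)$.

Given $\eta=g\cdot\mu P$, put $\bar\eta:=(Pg)\mu$ and $\eta_x:=g\,\delta_xP/Pg(x)$. Then $\eta=\int\eta_x\,\bar\eta(dx)$ and
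\[
H(\eta|\mu P)=H(\bar\eta|\mu)+\int H(\eta_x|\delta_xP)\,\bar\eta(dx).
\]
Let $(U,U')$ be a $\chi$-optimal coupling of $\bar\eta$ and $\mu$. Given $(U,U')$, take an $\ell$-optimal coupling $(Z_0,Z)$ of $\eta_U$ and $\delta_UP$, and glue to it the synchronous coupling $(Z,Z')$ of $\delta_UP$ and $\delta_{U'}P$. Then $(Z_0,Z')$ is a coupling of $\eta$ and $\mu P$. By \eqref{sync},
\[
\tfrac12|Z_0-Z'|-r_0\le\tfrac12|Z_0-Z|+\tfrac12\big(\tfrac12|U-U'|-r_0\big).
\]
By convexity of $\ell$,
\[
\E\chi(|Z_0-Z'|)\le\tfrac12c_0\E\ell(|Z_0-Z|)+\tfrac12\E\chi(|U-U'|)\le H(\eta|\mu P).
\]

\emph{Step 3: short distances.} Let $\mu=\delta_xp_t$ and $\eta=g\mu$. Write $H:=H(\eta|\mu)=\int j(g)\,d\mu$, where $j(y):=y\log y-y+1$. Put $e:=(g-2)_+$ and $\alpha:=\int e\,d\mu<1$. Since $(y-2)_+\le j(y)$, we have $\alpha\le H$.

Consider the probability measure $\eta':=(1-\alpha+e)\mu$. By convexity of $j$,
\[
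j(1-\alpha+e)\le j(1-\alpha)+j(1+e)\le\alpha+j(g),
\]
so $H(\eta'|\mu)\le2H$. By Step 2, some coupling of $\eta'$ and $\mu$ has $\chi$-cost at most $2H$. Multiplying it by the weight $e/(1-\alpha+e)$ in the first variable, we obtain a plan that carries $e\mu$ to a measure $e'\mu$, where $0\le e'\le1$ and $\int e'd\mu=\alpha$. Since $\ell\le C(1+\chi)$, the $\ell$-cost of this plan is at most $C(\alpha+2H)\le3CH$. Leaving the remaining part $(g\wedge2)\mu$ of $\eta$ in place, we get
\[
\mathcal T_\ell(\eta,g''\mu)\le3CH,\qquad\text{where}\quad g'':=g\wedge2+e'.
\]
As $(y\wedge2-1)^2\le4j(y)$, we have $\Var_\mu g''\le8H+2\alpha\le10H$. By \eqref{liu}, it follows that $\mathcal T_\ell(g''\mu,\mu)\le20\,C_P(\mu)H$. We glue the two couplings and use $\ell(r+r')\le2\ell(r)+2\ell(r')$ to conclude that
\[
\mathcal T_\ell(\eta,\mu)\le\big(6C+40\,C_P(\mu)\big)H(\eta|\mu).
\]
By Example \ref{ex} we have $h\le2R$, so Theorem \ref{main} bounds $C_P(\mu)$ uniformly in $x$ and $t$. Finally, the inequality passes to $\mu_0$ through its dual form.
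\end{proof}

\end{document}
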